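\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\sS}{\mathsf S}
\newcommand{\hh}{\mathsf h}
\newcommand{\vv}{\mathsf v}
\newcommand{\ee}{\mathbf e}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\title[Flag curvature under an arbitrary wind]{Flag curvature under an arbitrary wind and the rigidity of homothetic navigation}
\author{Claude}
\date{Autonomous unpublished manuscript}

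\begin{document}

\begin{abstract}
We compute the flag curvature of the translation of any conic pseudo-Finsler metric by any vector field $W$. Then we show that translating a reversible Finsler metric, or a semi-Riemannian one, adds a constant to the flag curvature only if $W$ is homothetic. This fails for non-reversible Finsler metrics, and in dimension at least three we determine the winds all of whose multiples add a constant. We also classify the pseudo-Randers-Kropina metrics of constant flag curvature in every signature, as conjectured by Javaloyes and Vit\'orio.
\end{abstract}

\maketitle

\section{Introduction}

In Zermelo's navigation problem, a wind $W$ turns a metric $F$ with indicatrix $\Sigma$ into a metric $\hat F$ with indicatrix $\Sigma+W$. Javaloyes and Vit\'orio \cite{JV} extended this construction to conic pseudo-Finsler metrics and winds of any strength. Let $g_v$ be the fundamental tensor at $v\in\Sigma$, and put $v^\flat=g_v(v,\cdot)$ and $E_v=\ker v^\flat$. The points $v+W$ with $1+v^\flat(W)\neq0$ form the indicatrices of pseudo-Finsler metrics, called the \emph{translations} of $F$ by $W$. For such $v$, and for $w\in E_v$ with $g_v(w,w)\neq 0$, we compare the flag curvatures through the \emph{shift}
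\[
\Delta_W(v,w)=K_{\hat F}\bigl(v+W,\operatorname{span}\{v+W,w\}\bigr)-K_F\bigl(v,\operatorname{span}\{v,w\}\bigr).
\]
Let $W^c$ be the complete lift of $W$ to $TM$ and put $f=W^c(F)/F$. The wind is \emph{conformal} if $f$ is a function on $M$, and \emph{homothetic} if $f=-\sigma$ is a constant.

The curvature theorem of \cite[Theorem 1.3]{JV} says that $\Delta_W=-\sigma^2/4$ for a homothetic wind. For Finsler metrics and mild winds this is due to Mo and Huang \cite{MH}, and \cite{FM} contains a short proof for Killing fields. Huang and Mo \cite{HM} later computed the shift of a Finsler metric under a mild conformal wind. Recently Inagaki, Javaloyes and Mar\c cal \cite[Theorem 10.4]{IJM} treated an arbitrary mild wind when $F$ is Riemannian. The converse results known to us all start from a quadratic metric, the model being the classification of Randers metrics of constant flag curvature by Bao, Robles and Shen \cite{BRS}.

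In \S\ref{s:formula} we remove the hypotheses on both $F$ and $W$. Let $H=F^*$ be the (local) Legendre dual of $F$, and let $\cL_W$ be the derivative along the lift of $W$ to $T^*M$. If $G$ is a $1$-homogeneous function near $\xi=v^\flat$, its fiber Hessian is a map $D^2G:T_x^*M/\R\xi\to E_v$. We put
\[
\sS[G]=D^2G\circ(D^2H)^{-1}\in\operatorname{End}(E_v),\qquad S=\sS[\cL_WH].
\]
We write $C$ and $L$ for the Cartan and Landsberg tensors, $\nabla^\hh$ for the horizontal Berwald derivative, $d^\vv$ for the fiber differential, and a dot for the covariant derivative along geodesics. Finally, $\phi,\psi\in E_v$ are the components in $E_v$ of the vertical and horizontal gradients of $f$.

\begin{thm}\label{t:formula}
Let $F$ be a conic pseudo-Finsler metric and $W$ any vector field. The Jacobi operators of $F$ and of its translations are related on $E_v$ by
\[
\hat R_{v+W}=R_v+\cA_W+\cB_W,
\]
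where $\cA_W$ and $\cB_W$ are the $g_v$-self-adjoint operators given by
\begin{align*}
g(\cA_Ww,w)&=g(\dot Sw,w)+(\nabla^\hh_wd^\vv f)(w)+L(\phi,w,w)-C(\psi,w,w)-\tfrac12\dot f\,g(w,w),\\
\cB_W&=\tfrac12\sS[\cL_W^2H]-\tfrac34S^2.
\end{align*}
For every $s\in\R$ we have $\Delta_{sW}(v,w)=g\bigl((s\cA_W+s^2\cB_W)w,w\bigr)/g(w,w)$.
\end{thm}

In \S\ref{s:rigid} and \S\ref{s:surf} we use this formula to decide whether homothety is necessary for a constant shift. By a \emph{Finsler} metric we mean one defined on all of $TM\setminus0$, with positive definite fundamental tensor.

\begin{thm}\label{t:rev}
Let $F$ be a reversible Finsler metric on a connected manifold of dimension $n\geq2$. Then $\Delta_W$ is constant if, and only if, $W$ is homothetic. When $n\ge3$, it is enough that $\Delta_W$ depend only on the base point.
\end{thm}

\noindent No completeness or curvature assumption is made. The argument is local on the manifold but global on each indicatrix. The theorem becomes false if $F$ is allowed to be non-reversible, or conic, or only of class $C^3$ (see \S\ref{s:conc}).

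For a general Finsler metric $F$, let $V_x$ be the barycenter of the unit ball of $T_xM$. We call the translation $F_0$ of $F$ by $-V$ the \emph{centered metric}. It is again a Finsler metric.

\begin{thm}\label{t:nonrev}
Let $F$ be a Finsler metric on a connected manifold of dimension $n\geq3$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Delta_{sW}$ depends only on the base point for two distinct nonzero values of $s$;
\item $W^c(F_0)=-\sigma F_0$ for a constant $\sigma$, and $U=[W,V]-\sigma V$ satisfies $U^c(F_0)=-\beta F_0$ for a function $\beta$ on the manifold.
\end{enumerate}
In that case $\Delta_{sW}=\frac12\beta s-\frac14\sigma^2s^2$ for all $s$.
\end{thm}

\noindent The homothetic fields of $F$ are those in (ii) with $U=0$. The others give further constant shifts, which can have either sign.

In \S\ref{s:semi} we turn to the translations of semi-Riemannian metrics, which are the pseudo-Randers-Kropina metrics \cite[\S2.3]{JV}. Part (ii) of the next theorem is the classification conjectured in \cite[\S6]{JV}.

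\begin{thm}\label{t:semi}
Let $g$ be a semi-Riemannian metric on a connected manifold $M$ of dimension $n\geq2$. Let $\hat F$ be a translation of $\sqrt g$ by $W$ whose domain projects onto $M$.
\begin{enumerate}[(i)]
\item The shift depends only on the base point if, and only if, $W$ is homothetic.
\item $\hat F$ has constant flag curvature $K$ if, and only if, $W$ is homothetic and $g$ has constant sectional curvature $K+\sigma^2/4$.
\item $\hat F$ has Ricci scalar $(n-1)K$, with $K$ a function on $M$, if, and only if, $W$ is homothetic and $\operatorname{Ric}_g=(n-1)(K+\sigma^2/4)g$.
\end{enumerate}
\end{thm}

\noindent For Riemannian $g$, part (ii) is due to \cite{BRS}, \cite{YO} and \cite{JS} for mild, critical and arbitrary winds, respectively, and part (iii) for mild winds is due to \cite{BR}. Tang and Yu \cite{TY} cover certain Lorentzian $g$, and Einstein Kropina metrics built from semi-Riemannian data are studied in \cite{HVF}. For Randers metrics of scalar flag curvature, see \cite{Feng}. We close in \S\ref{s:conc} with examples and with the cases that remain open.

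\section{Pseudo-Finsler metrics and their curvature}\label{s:prel}

\subsection{The contact structure of the indicatrix}
Throughout, $M$ is connected, $n=\dim M\geq2$, and all objects are smooth. A conic pseudo-Finsler metric is a positive $1$-homogeneous function on an open conic subset of $TM\setminus0$ with non-degenerate fundamental tensor. We recall some standard facts (see \cite{Shen}), none of which depends on the signature.

Let $a^\hh$ and $a^\vv$ be the horizontal and vertical lifts of a section $a$ of the pulled-back tangent bundle. The Berwald connection satisfies $\nabla^\vv g=2C$, $\nabla^\hh g=-2L$, $\nabla^\hh v=0$, $\nabla^\vv_av=a$, and
\begin{equation}\label{e:br}
\begin{gathered}
{}[a^\vv,b^\vv]=(\nabla^\vv_ab-\nabla^\vv_ba)^\vv,\qquad [a^\hh,b^\vv]=(\nabla^\hh_ab)^\vv-(\nabla^\vv_ba)^\hh,\\
[a^\hh,b^\hh]=(\nabla^\hh_ab-\nabla^\hh_ba)^\hh+\text{a vertical vector}.
\end{gathered}
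\end{equation}

The Hilbert form $\eta_v=v^\flat\circ d\pi$ is a contact form on $\Sigma$, and its Reeb field is the geodesic field $X=v^\hh$. The contact distribution is $\cC=E^\hh\oplus E^\vv$. Both summands are Lagrangian, and $d\eta(a^\vv,b^\hh)=g(a,b)$. A vector field $Z$ preserving $\cC$ is determined by the function $z=\eta(Z)$:
\begin{equation}\label{e:contact}
Z=zX+\phi_z^\hh-\psi_z^\vv,\qquad g(\phi_z,a)=a^\vv(z),\quad g(\psi_z,a)=a^\hh(z),
\end{equation}
where $\phi_z,\psi_z,a\in E$. For sections $a$ of $E$,
\begin{equation}\label{e:struct}
[X,a^\vv]=-a^\hh+\dot a^\vv,\qquad [X,a^\hh]=\dot a^\hh+(Ra)^\vv .
\end{equation}
Here $R$ is the Jacobi operator. It is self-adjoint, and the flag curvature is $g(Rw,w)/g(w,w)$.

\subsection{Curvature from Lie brackets}
That $R$ is determined by $X$ and the vertical bundle is the point of view of Foulon \cite{Fo} and of the theory of fanning curves \cite{AD}. We need it in the following form.

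\begin{lemma}\label{l:R}
Let $X'$ be a vector field on an open subset of $\Sigma$. Suppose that
\[
[X',a^\vv]=-ja+(\partial a)^\vv,\qquad [X',ja]=j(\partial a+\tau a)+(\rho a)^\vv,
\]
where $j$ maps $E$ isomorphically onto a complement of $E^\vv$ in $\cC$, $\partial$ is a derivation of $E$ along $X'$, and $\tau,\rho$ are endomorphisms. Then
\[
\mathcal R(X')=\rho+\tfrac12[\partial,\tau]-\tfrac14\tau^2
\]
does not depend on the choice of $(j,\partial,\tau,\rho)$. In particular, $\mathcal R(X)=R$.
\end{lemma}
\begin{proof}
For another choice, $\mu=\partial'-\partial$ is an endomorphism and $j'a=ja+(\mu a)^\vv$. Computing $[X',j'a]$ gives $\tau'=\tau-2\mu$ and $\rho'=\rho+[\partial,\mu]-\mu\tau+\mu^2$. These substitutions leave $\mathcal R(X')$ unchanged.
\end{proof}

\section{Flag curvature of translations}\label{s:formula}

\subsection{The lift of the wind}
The map $v\mapsto v^\flat$ identifies $\Sigma$ locally with the space of rays of $T^*M$. The lift of $W$ to $T^*M$ therefore induces a vector field $Y$ on $\Sigma$, which projects to $W$ and satisfies $\eta(Y)=p:=v^\flat(W)$.

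Since $H^2/2$ is the Legendre transform of $F^2/2$, we have $\cL_WH=-fH$. The lift preserves the canonical form $H\eta$, so $\cL_Y\eta=f\eta$. Thus $Y$ preserves $\cC$ as well as $E^\vv$, and the formula $[Y,a^\vv]=(Da)^\vv$ defines a derivation $D$ of $E$ along $Y$.

\begin{lemma}\label{l:Y}
There is an endomorphism $Q$ of $E$ such that
\begin{equation}\label{e:Yh}
[Y,a^\hh]=(Da+Sa)^\hh+(Qa)^\vv .
\end{equation}
Moreover, for every $1$-homogeneous $G$,
\begin{equation}\label{e:LS}
\sS[\cL_WG]=S\,\sS[G]+[D,\sS[G]].
\end{equation}
\end{lemma}
\begin{proof}
For $a\in E_v$ we have $D^2H(g_v(a,\cdot))=a$ at $v^\flat$, so every $\sS[G]$ is self-adjoint. Let $\tilde a=H\,g(a,\cdot)$ be the vertical field on $T^*M$ that is invariant under dilations and projects to $a^\vv$. Then $D^2G(\tilde a,\tilde b)=H\,g(\sS[G]a,b)$.

The lifted flow is linear on the fibers, so $\cL_W$ commutes with $D^2$. Also $\cL_W\tilde a=\widetilde{Da}$ modulo the radial direction, which lies in the kernel of $D^2G$. Hence
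\[
g(\sS[\cL_WG]a,b)=(Y-f)\,g(\sS[G]a,b)-g(\sS[G]Da,b)-g(\sS[G]a,Db).
\]
For $G=H$ this reads $(Y-f)g(a,b)=g(Da,b)+g(a,Db+Sb)$, and substituting back gives \eqref{e:LS}.

On $\cC$ we have $\cL_Yd\eta=f\,d\eta$. Applying $Y$ to $d\eta(a^\vv,b^\hh)=g(a,b)$ and comparing with the last identity shows that the horizontal part of $[Y,b^\hh]$ is $Db+Sb$. The vertical part is tensorial in $b$.
\end{proof}

\subsection{Proof of Theorem \ref{t:formula}}
Note first that $\{1+p\neq0\}$ is dense in each fiber of $\Sigma$. Indeed, $a^\vv(p)=g(a,W)$, so $p$ is constant on an open piece of $\Sigma_x$ only if $W_x=0$.

We identify this set with the translated indicatrices through $v\mapsto v+W$. This does not change $E$ or the vertical lift. The covector that vanishes on $E_v$ and equals $1$ on $v+W$ is $v^\flat/(1+p)$, so $\hat\eta=\eta/(1+p)$. The Reeb field $\hat X$ of $\hat\eta$ preserves $\cC$ and has $\eta(\hat X)=1+p$. Therefore $\hat X=X+Y$, which is the contact form of the relation $\hat F^*=F^*+W$ used in \cite{Zi,JV}.

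By \eqref{e:struct} for $\hat F$, we have $\hat R=\mathcal R(X+Y)$. The two horizontal lifts differ by vertical vectors, so $\hat g=g/(1+p)$ on $E$. The flag curvature of $\hat F$ is thus $g(\hat Rw,w)/g(w,w)$.

By \eqref{e:struct} and \eqref{e:Yh}, Lemma \ref{l:R} applies to $X+sY$ with $ja=a^\hh$, $\partial=\nabla_X+sD$, $\tau=sS$ and $\rho=R+sQ$. It gives $\mathcal R(X+sY)=R+s\cA_W+s^2\cB_W$, where
\begin{equation}\label{e:AB}
\cA_W=Q+\tfrac12\dot S,\qquad \cB_W=\tfrac12[D,S]-\tfrac14S^2 .
\end{equation}
By \eqref{e:LS}, $\sS[\cL^2_WH]=S^2+[D,S]$, so $\cB_W$ has the stated form and is self-adjoint. Since $R$ and $\hat R$ are self-adjoint, so is $\cA_W$. It remains to compute $Q$.

Let $Z=[X,Y]$. Expand $[Z,\cdot\,]=[X,[Y,\cdot\,]]-[Y,[X,\cdot\,]]$ using \eqref{e:struct} and \eqref{e:Yh}. The vertical part of $[Z,a^\vv]$ is $[\nabla_X,D]a+Qa$, and the horizontal part of $[Z,a^\hh]$ is $[\nabla_X,D]a+\dot Sa-Qa$.

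On the other hand, $Z$ preserves $\cC$ and $\eta(Z)=(\cL_Y\eta)(X)=f$. By \eqref{e:contact}, $Z=(fv+\phi)^\hh-\psi^\vv$. By \eqref{e:br}, the same two parts equal $\nabla_Za+\nabla^\vv_a\psi$ and $\nabla_Za-\nabla^\hh_a(fv+\phi)$. Subtracting,
\[
2g(Qa,a)=g(\dot Sa,a)+g(\nabla_a^\vv\psi,a)+g(\nabla^\hh_a\phi,a).
\]
On $\Sigma$ we have $g(\phi,\cdot)=d^\vv f$ and $g(\psi,\cdot)=d^\hh f-\dot f\,v^\flat$. Differentiating these identities yields
\begin{align*}
g(\nabla^\hh_a\phi,a)&=(\nabla^\hh_ad^\vv f)(a)+2L(\phi,a,a),\\
g(\nabla^\vv_a\psi,a)&=(\nabla^\vv_ad^\hh f)(a)-\dot f\,g(a,a)-2C(\psi,a,a).
\end{align*}
The mixed bracket in \eqref{e:br} gives $(\nabla^\vv_ad^\hh f)(a)=(\nabla^\hh_ad^\vv f)(a)$. Substituting in \eqref{e:AB} completes the proof.\qed

\medskip
Observe that $\cA_W$ is linear and $\cB_W$ is quadratic in $W$. For a conformal wind we have $S=-f\Id$ and $d^\vv f=0$. This gives the case treated in \cite{HM}, now for any signature and any strength. We write $C_\psi$ for the self-adjoint operator of $C(\psi,\cdot,\cdot)$.

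\begin{cor}\label{c:conf}
If $W$ is conformal, then
\[
\cA_W=-\tfrac32df(v)\Id-C_\psi,\qquad \cB_W=-\bigl(\tfrac12W(f)+\tfrac14f^2\bigr)\Id .
\]
In particular, $\Delta_W=-\sigma^2/4$ if $W$ is homothetic.
\end{cor}

\section{Winds that shift the curvature by a constant}\label{s:rigid}

In this section $F$ is a Finsler metric.

\subsection{Codazzi tensors on the sphere}
Let $\Sp$ be the unit sphere of $\R^n$, with its round metric $g_0$ and connection $\nabla$. For a $1$-homogeneous function $G$, the Hessian restricted to $T\Sp$ is $B_G=\nabla^2G+Gg_0$. It is a Codazzi tensor, that is, $\nabla B_G$ is totally symmetric. The algebra in Step 1 below is of the kind used for compatible metrics in Nijenhuis geometry \cite{BKM}.

\begin{lemma}\label{l:sphere}
Let $n\geq3$, let $B=B_H$ be positive definite, and let $S$ be a $B$-self-adjoint field of endomorphisms of $T\Sp$. Suppose that for every polynomial $q$ the tensor $B(q(S)\cdot,\cdot)$ equals $B_G$ for some smooth $G$. Then $S$ is a constant multiple of the identity.
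\end{lemma}
\begin{proof}
Orthogonality refers to $B$, and the norm of a covector refers to $g_0$.

\emph{Step 1: algebraic identities.} The tensors $\Gamma=\nabla B$ and $\Gamma'=\nabla\bigl(B(S\cdot,\cdot)\bigr)$ are totally symmetric. Put $M_bc=(\nabla_cS)b$ and
\[
M(a,b,c)=B(M_ba,c)=\Gamma'(a,b,c)-\Gamma(a,Sb,c).
\]
Then $M_b$ is self-adjoint, and $M$ is totally symmetric on each eigenspace of $S$. The covariant derivative of $B(S\cdot,S\cdot)$, evaluated at $(a,b,c)$, is $M(a,b,Sc)+\Gamma'(a,Sb,c)$. It is symmetric in $a$ and $c$, so \emph{every $M_b$ commutes with $S$}.

If $\mu$ is a smooth eigenvalue with a smooth unit eigenvector $e$, differentiating $Se=\mu e$ gives
\begin{equation}\label{e:dmu}
d\mu=M(\cdot,e,e)=B(M_ee,\cdot).
\end{equation}
Let $\mathcal O\subset\Sp$ be the open dense set where the multiplicities of the eigenvalues are locally constant. On $\mathcal O$, \eqref{e:dmu} shows that $d\mu$ vanishes on the other eigenspaces. On the eigenspace of $\mu$ we have $M(a,b,c)=d\mu(a)B(b,c)$, and total symmetry forces $d\mu=0$ if $\mu$ is multiple.

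If $\mu$ is simple, then $e$ is an eigenvector of every $M_b$, and $d\mu$ is proportional to $\omega=B(e,\cdot)$. Differentiating $\omega\circ S=\mu\omega$ along $a\in\ker\omega$ gives
\[
(\nabla_a\omega)\bigl((S-\mu)b\bigr)=-B(M_be,a)=0 .
\]
The image of $S-\mu$ is $\ker\omega$. Hence $\nabla^2\mu$ vanishes on $\ker d\mu$ wherever $d\mu\ne0$.

\emph{Step 2: the eigenvalues are constant.} Let $\Lambda$ be the supremum of $|d\mu|$ over $\mathcal O$ and over all eigenvalues. It is finite by \eqref{e:dmu}. Suppose that $\Lambda>0$. Passing to the limit along a maximizing sequence, we find $\xi_0\in\Sp$ and a unit eigenvector $e$ of $S(\xi_0)$, with eigenvalue $\mu_0$, such that $e$ is an eigenvector of every $M_b$ and $|M(\cdot,e,e)|=\Lambda$. Thus $M_ee=\gamma e$ with $\gamma\neq0$.

If $a\perp e$ and $c$ lie in the $\mu_0$-eigenspace, then $B(M_ea,c)=B(M_ce,a)=0$. So $M_ea=0$. Extend $e$ to a local vector field $b$. For small $\varepsilon\ne0$, it follows that $\mu_0+\varepsilon\gamma$ is a \emph{simple} eigenvalue of $S+\varepsilon M_b$ at $\xi_0$. Its eigenline extends smoothly to a neighborhood of $\xi_0$, and it is invariant under $S$ because $S$ commutes with $M_b$.

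We have obtained a smooth eigenvalue $\mu$ of $S$ near $\xi_0$ with $|d\mu(\xi_0)|=\Lambda$. By the density of $\mathcal O$, we have $|d\mu|\le\Lambda$, and the level sets of $\mu$ are totally geodesic. So there are unit vectors $\nu(t)$, depending smoothly on $t$, with $\langle\nu(\mu(\xi)),\xi\rangle=0$. Differentiating, we get $1/|d\mu|=|\langle\nu'(\mu),\xi\rangle|$.

On the level set through $\xi_0$, the right side is the absolute value of a linear function on a piece of a great sphere of dimension $n-2\geq1$. Such a function has no positive local minimum. This contradicts $|d\mu|\le|d\mu(\xi_0)|$. Hence $\Lambda=0$, and the characteristic polynomial of $S$ is constant.

\emph{Step 3: there is only one eigenvalue.} Otherwise, taking for $q(S)$ a spectral projection, we find $G$ such that $B_G\geq0$ is everywhere nonzero and everywhere degenerate. Then $G$ is the support function of a compact convex set $\mathcal K$. After subtracting a linear function, we may assume that $0$ is in the relative interior of $\mathcal K$, so that $G\geq0$.

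Let $\xi$ minimize $G$ on $\Sp$. If $G(\xi)>0$, then $B_G\geq Gg_0>0$ at $\xi$, a contradiction. If $G(\xi)=0$, then $\xi$ vanishes on $\mathcal K$, so $\mathcal K$ is the subdifferential of $G$ at $\xi$. Since $G$ is differentiable there, $\mathcal K$ is a point and $B_G=0$, again a contradiction.
\end{proof}

\begin{prop}\label{p:scalar}
Let $n\geq3$. If $\cB_W=c\Id$ for a function $c$ on $M$, then $S=\rho\Id$ for a function $\rho$ on $M$.
\end{prop}
\begin{proof}
By \eqref{e:AB}, $[D,S]=\frac12S^2+2c$. By \eqref{e:LS} and induction, $\sS[\cL_W^kH]=q_k(S)$, where $q_k$ is a polynomial whose coefficients are functions on $M$:
\[
q_0=1,\qquad q_{k+1}=tq_k+(\tfrac12t^2+2c)\,\partial_tq_k+W(q_k).
\]
The degree of $q_k$ is exactly $k$, with a positive constant leading coefficient. So at each $x\in M$ the $q_k$ span all polynomials. Fix a Euclidean structure on $T_x^*M$ and identify $T_\xi\Sp$ with $E_v$ through $D^2H$. Then Lemma \ref{l:sphere} applies.
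\end{proof}

\subsection{Proof of Theorem \ref{t:rev}}
One implication is Corollary \ref{c:conf}. Conversely, suppose that $\Delta_W=c$. By density, $\cA_W+\cB_W=c\Id$ on all of $\Sigma$.

Since $F$ is reversible, $E_{-v}=E_v$. The objects $g,f,S,L,\psi,\cB_W$ are even in $v$, whereas $C,\phi,d^\vv f$ are odd, and the dot reverses parity. Thus $\cA_W$ is odd, and the equation splits into
\[
\cA_W=0,\qquad \cB_W=c\Id .
\]
We conclude that $S=\rho\Id$ for a function $\rho$ on $M$. This follows from Proposition \ref{p:scalar} if $n\geq3$, and from Proposition \ref{p:surf} below if $n=2$.

Then $\cL_WH-\rho H$ is linear on each fiber. It is also even, so it vanishes and $W$ is conformal. If $df\neq0$ at some point, choose $v$ there with $v^\flat$ a positive multiple of $df$. Then $\psi=0$ and $df(v)>0$, so $\cA_W\neq0$ by Corollary \ref{c:conf}. Hence $f$ is constant.\qed

\subsection{Proof of Theorem \ref{t:nonrev}}
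The duals of $F$ and $F_0$ are related by $H(\xi)=H_0(\xi)+\xi(V)$. We identify the two indicatrices by translation. The operators $\sS[G]$, $S$ and $\cB_W$ involve only fiber Hessians, so they are the same for both metrics.

\begin{lemma}\label{l:bary}
If $\sS[\cL_UH_0]=\rho\Id$ for a vector field $U$ and a function $\rho$ on $M$, then $\cL_UH_0=\rho H_0$.
\end{lemma}
\begin{proof}
At a point $x$ we have $\cL_UH_0=\rho H_0+\xi(u)$ for some $u\in T_xM$. Let $\mathcal K_t\subset T_xM$ be the unit ball of the pull-back of $F_0$ by the flow of $U$. It is a linear image of a unit ball of $F_0$, so its barycenter is $0$. Comparing support functions, it lies within Hausdorff distance $O(t^2)$ of $(1+t\rho)\mathcal K_0+tu$, whose barycenter is $tu$. Hence $u=0$.
\end{proof}

Apply Theorem \ref{t:formula} to $(F,sW)$ and to $(F_0,V+sW)$, and compare the terms linear in $s$. This gives
\[
\cA_W=\cA^0_W+2\cB(V,W),
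\]
where $\cA^0$ refers to $F_0$ and $\cB(\cdot,\cdot)$ is the polarization of $\cB$.

Suppose for the moment that $W$ is conformal for $F_0$, say $\cL_WH_0=-fH_0$. Using $\cL_W\cL_V=\cL_V\cL_W+\cL_{[W,V]}$ and Corollary \ref{c:conf}, we get, for $F_0(v)=1$,
\begin{equation}\label{e:Acen}
\cA_W=-\bigl(\tfrac32df(v)+V(f)\bigr)\Id-C_\psi+\tfrac12\sS\bigl[\cL_{[W,V]}H_0+f\cL_VH_0\bigr].
\end{equation}
If (ii) holds, then $f=-\sigma$, so $\cA_W=\frac12\sS[\cL_UH_0]=\frac12\beta\Id$ and $\cB_W=-\frac14\sigma^2\Id$. This proves (i) and the formula for $\Delta_{sW}$.

Now assume (i). Then both $\cA_W$ and $\cB_W$ are multiples of the identity by functions on $M$. By Proposition \ref{p:scalar} and Lemma \ref{l:bary}, $W$ is conformal for $F_0$, so \eqref{e:Acen} holds.

Let $G_1$ be the fiber derivative of $H_0^2/2$ in the direction $df$. Its Hessian is the derivative of $g^{-1}$ in that direction, so $\sS[G_1]=-2C_\psi$. Hence \eqref{e:Acen} shows that $df(v)\Id=\sS[G]$ for some $1$-homogeneous $G$.

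On the unit sphere of $T^*_xM$ this says that $\chi B_{H_0}$ is a Codazzi tensor, where $\chi=df(v)$. Thus $d\chi(a)B_{H_0}(b,\cdot)=d\chi(b)B_{H_0}(a,\cdot)$ for all $a,b$. Since $n-1\geq2$, the function $\chi$ is constant. But a nonzero linear form is not constant on the indicatrix, so $df=0$. Finally, \eqref{e:Acen} and Lemma \ref{l:bary} show that $U$ is conformal for $F_0$.\qed

\section{Reversible surfaces}\label{s:surf}

On a circle the Codazzi equation is empty, and we have to use $\cA_W=0$ together with $\cB_W=c$.

\begin{prop}\label{p:surf}
Let $F$ be a reversible Finsler metric on a surface. If $\cA_W=0$ and $\cB_W=c$ is constant, then the function $S$ is constant on each fiber of $\Sigma$.
\end{prop}

Suppose that this fails. The points over which $S$ is not constant form an open set, on which $W$ does not vanish identically. Inside it we choose coordinates $(x^1,x^2)=(x,y)$ with $W=\partial_x$.

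\subsection{The equations in coordinates}
We identify homogeneous functions on $T^*M$ with their restrictions to $\xi=(\cos\theta,\sin\theta)$. Even functions are then $\pi$-periodic. Put
\[
\ee=\cos\theta\,\partial_x+\sin\theta\,\partial_y,\qquad \nn=-\sin\theta\,\partial_x+\cos\theta\,\partial_y,\qquad h=H+H_{\theta\theta}>0 .
\]
We extend $u=h^{-1/2}$ as a homogeneous function of degree $3/2$. Then $Y=\partial_x$ and $S=h_x/h=-2u_x/u$. By \eqref{e:AB}, the equation $\cB_W=c$ gives
\begin{equation}\label{e:ric}
S_x=\kappa(S),\quad\text{where }\kappa(t)=\tfrac12t^2+2c,\qquad\text{and}\qquad (Su)_x=2cu .
\end{equation}

For $G$ of degree $1$ and $w$ of degree $3/2$, define
\begin{equation}\label{e:T}
T_Gw=\sum_i\bigl(G_{\xi_i}w_{x^i}-G_{x^i}w_{\xi_i}+G_{x^i\xi_i}w\bigr)=\sum_iU^iw_{x^i}+P\cdot w .
\end{equation}
Here $U^j=G_{\xi_j}$, $P^j_i=\partial U^j/\partial x^i$, and, for any matrix $P$,
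\[
P\cdot w=-\sum_{i,j}\xi_jP^j_iw_{\xi_i}+(\tr P)w .
\]
For a vector field $U$ we write $T_U$ for the operator of $G=\xi(U)$.

The geodesic field is $X=H\ee+H_\theta\nn-\nn(H)\partial_\theta$, and
\[
[X,\partial_\theta]=-h\nn+\bigl(\nn(H_\theta)-\ee(H)\bigr)\partial_\theta,\qquad [X,\nn]\equiv-\nn(H_\theta)\nn\pmod{\partial_\theta}.
\]
Apply Lemma \ref{l:R} to $X+sY$, with $ja=h\nn$ for $a^\vv=\partial_\theta$. Then $\rho$ does not depend on $s$, and $\tau=\tau_0+sS$ with
\[
\tau_0=X(\log h)+\ee(H)-2\nn(H_\theta)=-2T_Hu/u .
\]
Hence $2\cA_W=\partial_x\tau_0+X(S)-\tau_0S$. Moreover,
\[
u\,\partial_x\tau_0=-2T_{H_x}u+T_H(Su)+\tfrac12\tau_0Su,\qquad uX(S)=T_H(Su)+\tfrac12\tau_0Su .
\]
Therefore
\begin{equation}\label{e:A2}
u\cA_W=T_H(Su)-T_{H_x}u .
\end{equation}

For a smooth function $\varphi=\varphi(S)$, let $H_\varphi$ be the unique even solution of $G+G_{\theta\theta}=\varphi h$. Writing $\nn'=\nn(\theta')$, it is $\frac12\int_0^\pi|\xi(\nn')|\,\varphi h\,d\theta'$, and its fiber derivative is
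\begin{equation}\label{e:U}
U_\varphi(\xi)=\frac12\int_0^\pi\sgn\xi(\nn')\;\nn'\,\varphi h\,d\theta' .
\end{equation}
We abbreviate $T[\varphi]=T_{H_\varphi}$. By uniqueness and \eqref{e:ric},
\begin{equation}\label{e:Hx}
H_1=H,\qquad \partial_xH_\varphi=H_{S\varphi+\kappa\varphi'} .
\end{equation}

\begin{lemma}
Put $w_t=(S-t)u$. For every smooth $\varphi$ and every $t\in\R$,
\begin{equation}\label{e:key}
T[\varphi]\,w_t=T[(S-t)\varphi]\,u .
\end{equation}
\end{lemma}
\begin{proof}
The difference of the two sides is $\mathcal E(\varphi)=T[\varphi](Su)-T[S\varphi]u$. By \eqref{e:A2}, $\mathcal E(1)=0$. From \eqref{e:ric} and \eqref{e:Hx} we get
\[
\partial_x\mathcal E(\varphi)=\mathcal E\bigl(\tfrac32S\varphi+\kappa\varphi'\bigr).
\]
The map $\varphi\mapsto\frac32S\varphi+\kappa\varphi'$ raises the degree of a polynomial by exactly one, so $\mathcal E$ vanishes on all polynomials. By \eqref{e:T} and \eqref{e:U}, $\mathcal E$ is continuous under $C^1$ convergence on compact sets.
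\end{proof}

\subsection{Linear symmetries}
On the unit circle, $P\cdot w=\omega w_\theta+\varrho w$, where $\omega$ and $\varrho$ are trigonometric polynomials. The coefficient $\omega=-\xi(P\nn)$ vanishes exactly at the eigencovectors of $P$. Also $\Id\cdot w=\frac12w$. The next lemma holds because $3/2$ is not an integer.

\begin{lemma}\label{l:iso}
Let $w$ be smooth on a closed arc $J$ of length at most $\pi$ and nowhere zero in its interior. Suppose that $P\cdot w=0$ on $J$, and that each endpoint of $J$ is a zero of $w$ or of $\omega$. Then $P=0$.
\end{lemma}
\begin{proof}
This is clear if $P$ is scalar, so assume that it is not. By uniqueness for ordinary differential equations, both endpoints are zeros of $\omega$. Shrinking $J$, we may assume that they are consecutive zeros.

If $P$ is diagonalizable, there are linear coordinates in which $J$ is the quadrant $\xi_1,\xi_2\geq0$ and $w$ is a multiple of $\xi_1^r\xi_2^{3/2-r}$. Smoothness at both ends would force $r$ and $3/2-r$ to be integers.

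Otherwise, there are linear coordinates in which $J$ is the half-plane $\xi_1\ge0$ and $w$ is a multiple of $\xi_1^{3/2}e^{r\xi_2/\xi_1}$. This is unbounded if $r\neq0$, and it is not $C^2$ if $r=0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:surf}}
We fix a point $o$ of the chart. All quantities, including derivatives in $x$ and $y$, are evaluated at $o$.

\emph{Step 1: every critical value $t$ of $\theta\mapsto S$ satisfies $\kappa(t)=0$.} Let $\chi$ be smooth, constant on each side of $[-1,1]$, with $\chi'>0$ on $(-1,1)$. Put $\varphi_\varepsilon=\chi((S-t)/\varepsilon)$. Near a critical point with value $t$, we have $|S-t|\leq\varepsilon/2$ on an arc of length at least a constant times $\sqrt\varepsilon$. Hence
\[
m_\varepsilon=\int_0^\pi\varphi_\varepsilon'h\,d\theta\longrightarrow\infty\qquad(\varepsilon\to0).
\]
Along a subsequence, $\varphi'_\varepsilon h\,d\theta/m_\varepsilon$ converges to a probability measure $\nu$ on $\R/\pi\mathbb Z$ supported in $\{S=t\}$.

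The functions $\varphi_\varepsilon$ are bounded, and the functions $(S-t)\varphi_\varepsilon$ are bounded in $C^1$. Divide \eqref{e:key} by $m_\varepsilon$ and pass to the limit at a point where $S\neq t$. Only the term with $\varphi'_\varepsilon$ in the derivative of \eqref{e:U} survives, and we obtain
\[
P\cdot w_t=0,\qquad P=\frac12\int\sgn\xi(\nn')\;\nn'\otimes(S_xdx+S_ydy)\,d\nu(\theta').
\]
The matrix $P$ is constant on each component of $\{S\neq t\}$, so it vanishes by Lemma \ref{l:iso}. By \eqref{e:ric}, $0=\xi(P\partial_x)=\frac12\kappa(t)\int|\xi(\nn')|\,d\nu$, and the integral is positive. Thus $\kappa(t)=0$.

In particular, the maximum and the minimum of $S$ are distinct roots of $\kappa$. So $c=-k^2$ with $k>0$, and $S$ has range $[-2k,2k]$. The set $\{|S|<2k\}$ consists of consecutive arcs $I_j$, each mapped diffeomorphically onto $(-2k,2k)$. Modulo $\pi$ there are finitely many of them, and at least two.

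\emph{Step 2: infinitesimal symmetries of $w_t$.} For $|t|<2k$, let $\theta_j(t)\in I_j$ be the solution of $S=t$. It extends smoothly to base points near $o$. Define local vector fields
\[
N_j^t=\frac{h}{|S_\theta|}\,\nn\,\Big|_{\theta_j(t)},\qquad U^t_j=\frac12\sum_i\sgn\xi(N_i^t)\,N_i^t ,
\]
where the sum runs over one period and $\xi$ is any point of the arc $J_j(t)=(\theta_j(t),\theta_{j+1}(t))$.

Let $\xi\in J_j(t_0)$, and let $\varphi$ be supported close to $t_0$. Changing variables in \eqref{e:U} gives $U_\varphi(\xi)=\int\varphi(t)U_j^t\,dt$. Since $\varphi$ is arbitrary, \eqref{e:key} and \eqref{e:Hx} yield
\begin{equation}\label{e:sym}
T_{U_j^t}w_t=0\quad\text{on }J_j(t),\qquad \partial_xU_j^t=-\kappa(t)\,\partial_tU_j^t .
\end{equation}

We claim that the $1$-jet of $U_j^t$ at $o$ is real analytic in $t\in(-2k,2k)$. By Lemma \ref{l:iso}, the linear map $P\mapsto P\cdot w_{t_0}|_{J_j(t_0)}$ is injective. So $P$ can be recovered from the values of $P\cdot w_{t_0}$ at four points of $J_j(t_0)$, and the same four points serve for $t$ near $t_0$. As $w_t$ is affine in $t$, the first equation in \eqref{e:sym} expresses the Jacobian of $U_j^t$ linearly in terms of $U^t_j$, with coefficients analytic in $t$. The second equation then becomes a linear differential equation in $t$ with analytic coefficients. This proves the claim.

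Each point of $I_j$ lies in $J_j(t)$ for an interval of values of $t$, and in $J_{j-1}(t)$ for another interval. By analyticity,
\[
T_{U_j^t}w_t=T_{U^t_{j-1}}w_t=0\quad\text{on }\bar I_j,\quad\text{for all }|t|<2k .
\]
The vectors $U_j^t$ and $U^t_{j-1}$ are independent. Indeed, their difference is $\pm N_j^t$, and the covector $\xi$ at $\theta_j(t)$ annihilates $N_j^t$, whereas $\xi(U_j^t)=\frac12\sum_i|\xi(N_i^t)|>0$. Taking the linear combination whose value at $o$ is $\partial_x$, we find a matrix $P$ with $\partial_xw_t+P\cdot w_t=0$ on $\bar I_j$.

Now put $a=(2k-S)u$ and $b=(2k+S)u$. These functions are non-negative, they are positive on $I_j$, and they have no common zero. Each vanishes at one endpoint of $I_j$. By \eqref{e:ric}, $a_x=ka$ and $b_x=-kb$.

The function $w_t$ is a constant multiple of $a-\lambda b$, where $\lambda=(2k-t)/(2k+t)$, and $\partial_x(a-\lambda b)=k(a-\lambda b)+2k\lambda b$. So for every $j$ and every $\lambda>0$ there is a matrix $P_\lambda$ with
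\begin{equation}\label{e:ab}
b=P_\lambda\cdot(a-\lambda b)\quad\text{on }\bar I_j .
\end{equation}

\emph{Step 3: the contradiction.} At the endpoint of $I_j$ where $a=0$, we also have $a_\theta=0$ and $b>0$. By \eqref{e:ab}, $|P_\lambda|\to\infty$ as $\lambda\to0$. Dividing by $|P_\lambda|$ and taking a limit, we obtain $P_0\neq0$ with $P_0\cdot a=0$ on $\bar I_j$.

The matrix $P_0$ is not scalar, so $a_\theta/a$ is a quotient of trigonometric polynomials on $I_j$. This quotient is bounded near every point of $\bar I_j$ where $a>0$. Consequently, for every $j$, the function $a|_{I_j}$ is analytic and continues analytically through the endpoint where $b=0$.

Choose $j$ so that this endpoint, $\theta_*$, is the right endpoint of $I_j$. There are two cases.

Suppose first that $\theta_*$ is also the left endpoint of $I_{j+1}$. The two analytic continuations of $a$ have the same Taylor series at $\theta_*$, so $a$ is analytic on $I_j\cup\{\theta_*\}\cup I_{j+1}$. Then $P_0\cdot a=0$ on this whole arc. The function $a$ is positive on the arc and vanishes at both ends, which contradicts Lemma \ref{l:iso}.

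Otherwise, $b$ vanishes on an interval to the right of $\theta_*$, so it is flat at $\theta_*$. For $\lambda=1$, \eqref{e:ab} reads $P_1\cdot a=b+P_1\cdot b$. The left side is analytic up to $\theta_*$ and the right side is flat there, so both vanish on $\bar I_j$. The equation $P_1\cdot b=-b$ shows that $P_1\ne0$. Since $b(\theta_*)=0$, it also shows that the coefficient $\omega$ of $P_1$ vanishes at $\theta_*$. Now Lemma \ref{l:iso}, applied to $a$ on $\bar I_j$, gives $P_1=0$, a contradiction.\qed

\section{Translations of semi-Riemannian metrics}\label{s:semi}

\subsection{The curvature formula}
Let $F=\sqrt g$ and $\ell=\cL_Wg$. On $\Sigma$ we have $f=\frac12\ell(v,v)$, and $\cL_WH=-\ell(\xi^\sharp,\xi^\sharp)/2H$. Theorem \ref{t:formula} gives
\begin{align*}
g(Sw,w)&=f\,g(w,w)-\ell(w,w),\\
g(\cA_Ww,w)&=(\nabla_w\ell)(v,w)-(\nabla_v\ell)(w,w)+\tfrac14(\nabla_v\ell)(v,v)\,g(w,w).
\end{align*}
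Thus $\tr\cA_W$ is a polynomial in $v$ of degree at most three.

Let $\simeq$ denote equality on $\Sigma_x$ up to a polynomial in $v$ of degree at most two. Taking traces over $E_v$, we get $\tr S=(n+1)f-\tr_g\ell$ and $\tr S^2\simeq(n+7)f^2$. Also, $\cL_W^2(H^2)=(4f^2-2Yf)H^2$ is a quadratic form in $\xi$, so $Yf\simeq2f^2$. By \eqref{e:AB},
\begin{equation}\label{e:trB}
\tr\cB_W=\tfrac12Y(\tr S)-\tfrac14\tr S^2\simeq\tfrac34(n-1)f^2 .
\end{equation}

\subsection{Proof of Theorem \ref{t:semi}}
The ``if'' statements follow from Corollary \ref{c:conf}. For the converses, each of the three hypotheses implies the following: at every $x$, on a nonempty open subset of $\Sigma_x$, the function $\tr(\cA_W+\cB_W)$ equals a quadratic form in $v$ plus a constant.

The polynomial $g(v,v)-1$ is irreducible over $\mathbb C$, because its homogenization has rank $n+1\geq3$. So it divides every polynomial that vanishes on an open piece of $\Sigma_x$. Comparing terms of degree four and using \eqref{e:trB}, we see that $g(v,v)$ divides $\ell(v,v)^2$. Since $g(v,v)$ is square-free, $\ell$ is proportional to $g$. Thus $W$ is conformal.

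By Corollary \ref{c:conf}, $\tr\cA_W=-\frac32(n-1)df(v)$, and $\tr\cB_W$ is a function on $M$. A polynomial of degree at most two that is divisible by $g(v,v)-1$ has no linear term. Hence $df=0$, and $W$ is homothetic.

We now have $R=\hat R+\frac14\sigma^2\Id$. This gives the asserted value of $R_v$ in (ii), or of its trace in (iii), for $v$ in an open subset of each $\Sigma_x$. Both are polynomial in $v$, and the conclusions about $g$ follow.\qed

\section{Conclusions and consequences}\label{s:conc}

Theorem \ref{t:rev} extends the necessity part of \cite{BRS} from Riemannian space forms to all reversible Finsler metrics of constant flag curvature, such as symmetric Minkowski norms and Hilbert geometries. The translation of such a metric by a mild wind has constant flag curvature if, and only if, the wind is homothetic.

There is also a converse to the result of \cite{HM}. For a Finsler metric in dimension $n\geq3$, the sum $\Delta_W+\Delta_{-W}$ depends only on the base point if, and only if, $W$ is conformal for the centered metric. This follows from Corollary \ref{c:conf}, Proposition \ref{p:scalar} and Lemma \ref{l:bary}.

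The following examples show that the hypotheses of Theorems \ref{t:rev} and \ref{t:nonrev} are needed. We use that a pseudo-Minkowski norm and a linear wind have $\cA_W=0$, because $f$ and $S$ do not depend on the base point.

\begin{exe}
Let $F_0$ be the Euclidean norm and $W$ a linear field that is not conformal. Near the origin, let $F$ be the translation of $F_0$ by $-W/2$. Then $F$ and its translation by $W$ both have Jacobi operator $\frac14\cB_W$. So $\Delta_W=0$ for the Randers metric $F$, although $W$ is conformal neither for $F_0$ nor for $F$. Reversibility cannot be dropped from Theorem \ref{t:rev}, and one value of $s$ is not enough in Theorem \ref{t:nonrev}.
\end{exe}

\begin{exe}
Let $F_0$ be Euclidean, $W=e_1$, and $V=\beta(\frac12|x|^2e_1-x_1x)$ with $\beta\in\R$. Near the origin, let $F$ be the translation of $F_0$ by $V$. Then $\sigma=0$ and $U=-\beta x$, so $\Delta_W=\beta/2$. Every real number thus occurs as a constant shift.
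\end{exe}

\begin{exe}
On a narrow double cone around the $\xi_n$-axis, put $z_i=\xi_i/\xi_n$ and
\[
H=|\xi_n|\Bigl(1-\sum_{i<n}\log\cos z_i\Bigr).
\]
This is the dual of a flat, reversible conic metric with positive definite fundamental tensor. For $W=(x_1+\dots+x_{n-1})\partial_{x_n}$ we have $\cL_W=-\sum_i\partial_{z_i}$. The operators $S$ and $\sS[\cL_W^2H]$ are diagonal, with entries $-2\tan z_i$ and $6\tan^2z_i+2$. Hence $\cB_W=\Id$, and the translation has constant flag curvature $1$. The shift is positive, so $W$ is not homothetic.
\end{exe}

\begin{exe}
In the notation of \S\ref{s:surf}, the function $u=|\xi_1|^{3/2}+|\xi_2|^{3/2}$ defines a reversible Minkowski norm of class $C^3$, which is smooth except in four directions. The flow of $W=x\partial_x-y\partial_y$ changes $u$ into $u_t=e^{-3t/2}|\xi_1|^{3/2}+e^{3t/2}|\xi_2|^{3/2}$. Hence $\Delta_W=\cB_W=-\partial_t^2u_t/u_t=-9/4$ wherever the norm is smooth, and $W$ is not homothetic.
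\end{exe}

Two questions are left open. We do not know whether (i) implies (ii) in Theorem \ref{t:nonrev} for non-reversible surfaces when the two shifts are constant. And for a single wind on a non-reversible Finsler manifold, we have the equation $\cA_W+\cB_W=c\Id$ but no description of all its solutions.

\end{document}
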